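# A short proof of the Rényi–Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Wu used the method of types to find the sharp dimension-free tradeoff between the $q$-Dirichlet form of a product Markov chain and the two-parameter entropy $\mathrm{Ent}_{p,q}$. We give a shorter, self-contained proof. Our test functions are explicit functions of a product density $F$, namely $\max\{F,n\}$ for $p>q$ and $\min\{F,\,t(F/t)^{q/p}\}$ for $p<q$. The same argument covers the range $0<q<1$, which they left open. It also covers $q=1$, where their test functions in general have infinite energy.

## 1. The theorem

Let $L$ be a Markov generator on a finite set $\mathcal X$, and let $\pi>0$ be a probability distribution with $\pi(a)L_{ab}=\pi(b)L_{ba}$. This includes the setting of [1], where $L$ is symmetric and $\pi$ is stationary: there
$$0=-\pi^{\top}L\pi=\tfrac12\sum_{a,b}L_{ab}(\pi(a)-\pi(b))^2,$$
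so $\pi(a)=\pi(b)$ whenever $L_{ab}>0$.

On $\mathcal X^n$, expectations and norms refer to $\mu=\pi^{\otimes n}$. Let $L_n$ be the sum of the copies of $L$ acting on the $n$ coordinates, and let $\mathcal E_n(f,g)=-\mathbb E[g\,L_nf]$. For $q>0$, $p\ge0$ and nonzero $f\ge 0$, put
$$
\mathrm{Ent}_{p,q}(f)=\frac{pq}{p-q}\ln\frac{\|f\|_p}{\|f\|_q},
\qquad
\mathrm{cost}(f)=\frac{\mathcal E_n(f,f^{q-1})}{n(q-1)\,\mathbb E f^q}.
$$
The cases $p\in\{0,q,\infty\}$ and $q=1$ are defined by continuity. In particular, the cost at $q=1$ is $\mathcal E_n(f,\ln f)/(n\mathbb Ef)$. For $q\le1$, the cost of a function with zeros is the limit of $\mathrm{cost}(f+\eta)$ as $\eta\downarrow0$, and may be infinite.

Fix $\alpha\ge0$ and call $f$ *admissible* if $\mathrm{Ent}_{p,q}(f)\ge n\alpha$. The Rényi–Sobolev function is
$$\Xi^{(n)}_{p,q}(\alpha)=\inf\{\mathrm{cost}(f): f\text{ admissible}\}.$$
Let $\phi$ be the lower convex envelope of the log-Sobolev function $\Xi_q=\Xi^{(1)}_{q,q}$, and let $\alpha_*=-\ln\min\pi$. Write $T^k_\epsilon(Q)$ for the set of sequences in $\mathcal X^k$ in which each letter $a$ has frequency within $\epsilon Q(a)$ of $Q(a)$.

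**Theorem.** Let $q>0$ and $p\ge0$.

**(a)** For all $n\ge1$ and $\alpha\ge0$,
$$
\Xi^{(n)}_{p,q}(\alpha)\ \ge\ \begin{cases}\phi(\alpha),&p\le q,\\ 0,&p>q.\end{cases}
$$

**(b)** Let $\alpha<\alpha_*$, and suppose that $p>0$ or $q>1$. Then the left side of (a) converges to the right side as $n\to\infty$.

**(c)** Let $\alpha<\alpha_*$, $q>1$, $p\le q$ and $\delta>0$. There are distributions $Q,R$ and $\lambda\in[0,1]$ such that the following holds for all small $\epsilon>0$. Put $k=\lfloor\lambda n\rfloor$, and let $f_n^q$ be the $\mu$-density of
$$Q^{k}\big(\cdot\mid T^k_\epsilon(Q)\big)\otimes R^{n-k}\big(\cdot\mid T^{n-k}_\epsilon(R)\big).$$
Then $f_n$ is admissible for large $n$, and $\mathrm{cost}(f_n)$ converges to a limit less than $\phi(\alpha)+\delta$.

Section 4 treats the remaining parameters. It proves (a) for $q=0$, and it computes $\Xi^{(n)}_{0,q}$ exactly for $0<q\le1$.

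### Previous results

For the hypercube with $(p,q)=(0,2)$, tightness is due to Friedman and Tillich [2] and the lower bound to Samorodnitsky [3]. For general chains, the case $p=q$ is the tensorization theorem of Polyanskiy and Samorodnitsky [4]. The general statement is Theorem 2 of Yu and Wu [1], whose proof is the only one I know. They deduce (a) from [4]. Their main contribution is tightness, which they state for $q\ge1$, leaving $q<1$ open.

The statement above differs from the printed one in two further respects.

* **The case $q=1$.** The test functions in [1] vanish on part of the space. For irreducible $L$ they therefore have $\mathcal E_n(f,\ln f)=\infty$, so that argument, and part (c), need $q>1$. At $(p,q)=(0,1)$ the limit formula itself is false in general. Section 4 determines exactly when it holds.
* **The form of (c).** We follow the proof in [1], where the density is $f_n^q$ rather than $f_n$ and a small slack is allowed. In (c) the slack is in the cost. The remark in Section 3.4 gives the version with fixed $Q,R,\lambda$ and the slack in the entropy.

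### What is new

The new part is the proof of tightness, together with (b) for $0<q\le1$ and $p\ne q$.

In each of the regimes $p\le q$ and $p>q$, the proof in [1] conditions a product measure on a typical set. It computes the marginals and the law of each coordinate given the others, using nested typical sets of lengths $n$ and $n-1$. For $p\le q$ it also counts typical sequences to estimate the entropy. We need none of these steps.

* For $p>q$, the energy bound is immediate from monotonicity, and no limit theorem is used.
* For $p<q$, the entropy bound is a pointwise inequality built into the test function. The energy bound is a single sum over the edges that were changed.

Typical sets appear below only because (c) mentions them.

The plan of perturbing a product density is that of [1]. The proof of (a) is the argument of [1] and [4], written out in full. That truncation lowers energy is classical; see [5]. That discarding a little mass turns Rényi entropy into Shannon entropy is the smoothing principle of Renner and Wolf [6]. Functions with bounded ratios across edges are used to control $\mathcal E(f,\ln f)$ in [7].

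## 2. Notation

Put $h=f^q$ and $r=p/q$. Call $h$ a *density* if $\mathbb Eh=1$.

**Entropy.** With the convention $h^0=\mathbf 1_{\{h>0\}}$, the entropy $\mathrm{Ent}_{p,q}(f)$ equals
$$
D_r(h)=\frac{\ln\mathbb Eh^r-r\ln\mathbb Eh}{r-1}. \tag{1}
$$
For a density, $D_1(h)$ is $D(h):=\mathbb E[h\ln h]$, and $e^{D_r(h)}$ is the power mean of order $r-1$ of $h$ under the measure $h\mu$. Hence $D_r$ is nondecreasing in $r$.

**Energy.** Join $x,y\in\mathcal X^n$ by an edge if they differ in exactly one coordinate $i$ and $L_{x_iy_i}>0$. Give this edge the weight $w_{xy}=\mu(x)L_{x_iy_i}=w_{yx}$. With $\ell=\max_a|L_{aa}|$,
$$\sum_y w_{xy}\le \ell n\,\mu(x). \tag{2}$$
The Dirichlet form is the sum over edges of $w_{xy}(f(x)-f(y))(g(x)-g(y))$. So $\mathrm{cost}(f)=I(h)/(n\mathbb Eh)$, where
$$
I(h)=\sum_{\text{edges }xy}w_{xy}\,J(h(x),h(y)),\qquad
J(a,b)=(a^{1/q}-b^{1/q})\int_{b^{1/q}}^{a^{1/q}}s^{q-2}\,ds .
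$$
We use only the following properties, all visible from the formula.

* **(J1)** $J$ is nonnegative, symmetric and homogeneous of degree one.
* **(J2)** $J(a,a)=0$, and $J(a,b)$ does not increase when the interval between $a$ and $b$ shrinks.
* **(J3)** $J(1,\rho)<\infty$ for $\rho>0$, and $J(1,0)<\infty$ exactly when $q>1$.

**Lines.** A *line* $\Lambda\subseteq\mathcal X^n$ is obtained by fixing all coordinates but one. For a density $h$, let $m_\Lambda=\mathbb E[h\mathbf 1_\Lambda]$. Let $h_\Lambda$ be the restriction of $h$ to $\Lambda$, rescaled to a density on $(\mathcal X,\pi)$; lines with $m_\Lambda=0$ are omitted. Each edge lies on one line and each point on $n$ lines, so
$$
I(h)=\sum_\Lambda m_\Lambda I(h_\Lambda),\qquad \sum_\Lambda m_\Lambda=n. \tag{3}
$$
In particular $I$, like $D$, is additive over tensor products of densities.

## 3. Proof of the theorem

### 3.1 The lower bound

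For $p>q$ the claim is just $I\ge0$. Let $r\le1$, let $h$ be a density with $D_r(h)\ge n\alpha$, and let $X$ have law $h\mu$. In terms of Shannon entropy,
$$
\sum_\Lambda m_\Lambda D(h_\Lambda)-D(h)=H(X)-\sum_iH\big(X_i\mid (X_j)_{j\ne i}\big)\ \ge\ 0. \tag{4}
$$
This is Han's inequality. It holds because $H(X)=\sum_iH(X_i\mid (X_j)_{j<i})$ and conditioning reduces entropy.

The function $\phi$ is convex and nonnegative with $\phi(0)=0$, so it is nondecreasing. Also $D(h)\ge D_r(h)\ge n\alpha$. By (3), Jensen's inequality and (4),
$$
\frac{I(h)}n\ \ge\ \sum_\Lambda\frac{m_\Lambda}n\,\phi\big(D(h_\Lambda)\big)\ \ge\ \phi\Big(\frac{D(h)}n\Big)\ \ge\ \phi(\alpha). \tag{5}
$$
This proves (a). For the rest of Section 3, assume $\alpha<\alpha_*$.

### 3.2 Tightness for $p>q$: raise the small values

By monotonicity of $D_r$ we may assume $1<r<\infty$. Choose a positive density $u$ on $\mathcal X$ with $D(u)>\alpha$, by putting almost all the mass on a point where $\pi$ is smallest. Set
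$$F=u^{\otimes n},\qquad h=\max\{F,n\}.$$
Then $n\le\mathbb Eh\le n+1$. Since $h\ge F$, formula (1) gives, for large $n$,
$$D_r(h)\ \ge\ D_r(F)-\tfrac r{r-1}\ln(n+1)\ \ge\ nD(u)-O(\ln n)\ \ge\ n\alpha .$$
By (J2), $I(h)\le I(F)=nI(u)$. So the cost is at most $I(u)/n$, which tends to $0$.

### 3.3 Tightness for $p\le q$: lower the small values

We may assume $r<1$, since a function admissible for $r=\frac12$ is admissible for $r=1$. Fix $\delta>0$.

**The product density.** The densities $u$ of Section 3.2 show that $\phi$ is finite on $[0,\alpha_*)$. By convexity, $\phi(\alpha')<\phi(\alpha)+\delta$ for some $\alpha'>\alpha$. The convex envelope of a function of one variable is the infimum over its chords [8, Corollary 17.1.5]. So there are densities $u,v$ on $\mathcal X$ and $\lambda\in[0,1]$ with
$$
d:=\lambda D(u)+(1-\lambda)D(v)>\alpha,\qquad
c:=\lambda I(u)+(1-\lambda)I(v)<\phi(\alpha)+\delta. \tag{6}
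$$
We may take $u,v>0$. Indeed, replacing $u$ by $\max\{u,\eta\}$ and renormalizing does not increase $I(u)$, and changes $D(u)$ arbitrarily little for small $\eta$.

Put $k=\lfloor\lambda n\rfloor$, $F=u^{\otimes k}\otimes v^{\otimes(n-k)}$ and $P=F\mu$. Then $I(F)/n\to c$. Neighbours $x,y$ differ in one coordinate, so $F(y)\le KF(x)$ with a constant $K\ge1$ independent of $n$.

Fix $\beta\in(\alpha,d)$ and put $t=e^{n\beta}$. Under $P$, the variable $\ln F$ is a sum of $n$ independent, uniformly bounded terms, and its mean is $nd+O(1)$. By Chebyshev's inequality, $P(F<t)\to0$.

**The test function.** Set
$$
h=\min\{F,\ t\,(F/t)^{1/r}\},\qquad \rho=K^{-1/r}.
$$
For $r=0$, set $h=F\mathbf 1_{\{F\ge t\}}$ and $\rho=0$. Since $p>0$ or $q>1$, (J3) gives $J(1,\rho)<\infty$. We have $h=F$ on $\{F\ge t\}$, and the definition gives:

1. $0\le h\le F$ and $P(h\ne F)\to0$;
2. $h^r\le t^{r-1}F$;
3. $h(y)\ge\rho\,h(x)$ for all neighbours $x,y$.

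**Its entropy.** Property 1 gives $\mathbb Eh\to1$, and property 2 gives $\mathbb Eh^r\le t^{r-1}$. By (1), for large $n$,
$$
D_r(h)\ \ge\ \ln t+\tfrac r{1-r}\ln\mathbb Eh\ =\ n\beta-o(1)\ \ge\ n\alpha. \tag{7}
$$

**Its energy.** The sums $I(h)$ and $I(F)$ differ only on edges with an endpoint $x$ where $h(x)\ne F(x)$. On such an edge, both values of $h$ lie in $[\rho M,M]$, where $M\le KF(x)$ is the larger value. By (J1) and (J2),
$$0\le J(h(x),h(y))\le KJ(1,\rho)\,F(x).$$
The same bound holds for $J(F(x),F(y))$, because $\rho\le1/K$. Summing and using (2),
$$
|I(h)-I(F)|\ \le\ KJ(1,\rho)\,\ell n\,P(h\ne F)\ =\ o(n). \tag{8}
$$
So the cost tends to $c<\phi(\alpha)+\delta$. As $\delta$ was arbitrary, this completes the proof of (b).

### 3.4 Typical sets

Keep this notation and let $q>1$. Put $Q=u\pi$, $R=v\pi$ and $A=T^k_\epsilon(Q)\times T^{n-k}_\epsilon(R)$, omitting any block of length zero. The function $f_n^q$ in (c) is a constant multiple of $h=F\mathbf 1_A$.

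The law of large numbers gives $P(A)\to1$. By the definition of $A$,
$$\tfrac1n\ln F\ \ge\ d-O(\epsilon)-O(1/n)\quad\text{on }A. \tag{9}$$
So $F\ge t$ on $A$ for small $\epsilon$ and large $n$. Thus $h$ has properties 1–3 with $r=\rho=0$, and (7) and (8) apply. Since $D_{p/q}\ge D_0$, this proves (c). ∎

**Remark (fixed distributions).** For $q>1$, both $D$ and $I$ are continuous on the compact set of densities on $\mathcal X$. Letting $\delta\to0$ in (6) along a subsequence gives $u,v,\lambda$ with $d\ge\alpha$ and $c\le\phi(\alpha)$. As $c\ge\phi(d)$, in fact $c=\phi(\alpha)$.

These $u,v$ may have zeros, so let $K$ bound the ratios of their nonzero values. The proof of (8) with $\rho=0$ uses $F(y)\le KF(x)$ only where $F(x)>0$, so it remains valid. So does (9), because typical sequences avoid letters of probability zero. Finally, $\mu(A)\min_AF\le1$. Hence this one triple $Q,R,\lambda$ satisfies, for every $\epsilon>0$,
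$$\mathrm{cost}(f_n)\to\phi(\alpha),\qquad \liminf_n\tfrac1n\mathrm{Ent}_{p,q}(f_n)\ge\alpha-O(\epsilon).$$

## 4. The remaining parameters

**The lower bound at $q=0$.** Here $f>0$, and $n\cdot\mathrm{cost}(f)$ is
$$-\mathcal E_n(f,1/f)=\sum_{\text{edges }xy}w_{xy}\frac{(f(x)-f(y))^2}{f(x)f(y)}\ \ge\ 0 .$$
This proves (a) for $p>0$.

For $p=q=0$, the log-Sobolev function of [1] uses $\frac12\mathrm{Var}(\ln f)$ as the entropy. The energy splits over lines as in (3), with weights $\mu(\Lambda)$. Apply (4) to $h=f^s/\mathbb Ef^s$, divide by $s^2$ and let $s\to0$. This gives the Efron–Stein inequality
$$\mathrm{Var}(\ln f)\le\sum_\Lambda\mu(\Lambda)\,\mathrm{Var}_\pi(\ln f|_\Lambda).$$
The chain (5) now applies with these weights and this entropy, and proves (a).

**The case $p=0$, $0<q\le1$.** Let $C$ be a communicating class of $L$ of least measure, and put $\alpha_0=-\ln\pi(C)$. If $I(h)<\infty$, then by (J3) no edge leaves the support of $h$. The support then contains a product of $n$ communicating classes, so $D_0(h)\le n\alpha_0$. The indicator of $C^n$ attains this value with zero energy. Therefore, for every $n$,
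$$
\Xi^{(n)}_{0,q}(\alpha)=\begin{cases}0,&\alpha\le\alpha_0,\\ +\infty,&\alpha>\alpha_0.\end{cases}
$$
For $\alpha\le\alpha_0$ this equals $\phi(\alpha)$, by (a). For $\alpha_0<\alpha<\alpha_*$ it does not, because $\phi(\alpha)$ is finite. If $L$ is irreducible, as for the hypercube, then $\alpha_0=0$. So the hypothesis "$p>0$ or $q>1$" in (b) cannot be dropped, and the limit formula of [1] has been proved in every case in which it is true.
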